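\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On Spectra of Linearized Operators for the Fully Parabolic Keller--Segel Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fluctuations around the collapsing steady states of the planar Keller--Segel system, with an arbitrary relaxation time $\eps>0$ for the chemical and with no symmetry assumption. The linearization is a non-self-adjoint system depending on a small contraction parameter $a$. We determine its whole spectrum in any half-plane $\re E\le Ma$, with error $O(a^2\ln^3\frac1a)$. The eigenvalues there are real, and simple in each angular sector. In the radial and dipole sectors they are governed by two explicit equations involving the digamma function. At $\eps=0$ the radial equation becomes that of Dejak, Lushnikov, Ovchinnikov and Sigal. We also prove that, once four modes are removed, the linearized flow decays at a rate arbitrarily close to the optimal rate $a$, with a constant independent of $a$.
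\end{abstract}
\textit{Key words}: fully parabolic Keller--Segel system, collapse, non-radial fluctuations, matched asymptotics, non-self-adjoint operators.

\section{Introduction}

In many critical evolution equations a singularity forms when the solution drifts along a family of rescaled steady states towards zero width. The speed and the stability of this drift are decided by a few eigenvalues of the linearization in the contracting frame. For the Keller--Segel model of chemotaxis these eigenvalues were found by Dejak, Lushnikov, Ovchinnikov and Sigal \cite{DLOS} under two assumptions: the fluctuations are radial, and the chemical adjusts instantaneously to the organisms. Their paper ends by asking for the removal of each assumption. Here we remove both.

The model \cite{KS} couples the density $\rho$ of organisms to the concentration $c$ of the attractant they emit:
\begin{equation}\label{KS}
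\p_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad \eps\,\p_tc=\Delta c+\rho,\qquad x\in\R^2 .
\end{equation}
Here $\eps$ is the ratio of the two diffusivities, and $\eps=0$ is the adiabatic approximation. We fix any $\eps>0$. Three features of \eqref{KS} matter below.
\begin{itemize}
\item The system is invariant under translations and under the scaling $(\rho,c)\mapsto(\lambda^{-2}\rho,c)(x/\lambda,t/\lambda^2)$.
\item The pair $R=8(1+|x|^2)^{-2}$, $C=-2\ln(1+|x|^2)$ is a steady state.
\item Adding a constant to $c$ has no effect, so we regard $c$ modulo constants.
\end{itemize}
Given a width $\lambda(t)$, put $y=x/\lambda$, $d\tau=\lambda^{-2}dt$ and $a=-\lambda\dot\lambda$. Collapse corresponds to small $a>0$. Write $\rho=\lambda^{-2}(R+f)(y,\tau)$ and $c=(C+g)(y,\tau)$. Up to a forcing term of order $a$ and a quadratic term, the fluctuation obeys $\p_\tau(f,g)=-L_a(f,g)$, where
\begin{equation}\label{La}
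L_a\begin{pmatrix}f\\ g\end{pmatrix}=
\begin{pmatrix}-\nabla\cdot(\nabla f-f\nabla C-R\nabla g)+a\nabla\cdot(yf)\\ -\eps^{-1}(\Delta g+f)+a\,y\cdot\nabla g\end{pmatrix}.
\end{equation}

Most of what is known about this operator concerns $\eps=0$. In that case the radial problem is a scalar self-adjoint one. After \cite{DLOS}, Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN1} gave a complete matching argument for it and described the eigenfunctions. For non-radial fluctuations they proved a coercivity bound for a modified operator with a localized Poisson field. These results led to the non-radial stability of collapse \cite{CGMN2}, which had been predicted formally in \cite{Ve} and proved for radial data in \cite{RS}. Related linear estimates, also for $\eps=0$, appear in the work on colliding solitons \cite{CGMN3} and on the dynamics at critical mass \cite{BC}.

For $\eps>0$, radial collapsing solutions were constructed by Herrero and Vel\'azquez \cite{HV}. Schweyer \cite{Sch} proved radial stability, using coercivity estimates for the operator with $a=0$. Spectral gaps are also known around expanding self-similar profiles, for $\eps=0$ \cite{CD} and for small $\eps$ \cite{ACM}. To our knowledge the spectrum of \eqref{La} has not been determined for any $\eps>0$, even on radial functions.

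We begin by putting all angular sectors into one form. Consider fluctuations proportional to $e^{i\ell\vartheta}$, $\ell\in\mathbb Z$, and from now on let $y$ denote the radius. For $\ell=0$ we use the partial mass $m(y)=\int_0^yf(y')y'dy'$ of \cite{JL}. Define unknowns $(\phi,p)$ and coefficients by
\[
\begin{array}{c|cccccc}
&\phi&p&\omega&\sigma_1&\sigma_2&Z\\ \hline
\ell=0&m&-y\p_yg-m&(yR)^{-1}&1&\eps&0\\
\ell\ne0&g&f/R-g&y&\eps&1&2(1-y^2)/(1+y^2)
\end{array}
\]
and set
\[
H=-\frac1\omega\p_y\omega\p_y+\frac{\ell^2}{y^2}-R,\qquad
G=-\frac1{R\omega}\p_yR\omega\p_y+\frac{\ell^2}{y^2},\qquad D=ay\p_y .
\]
The restriction $L_{a,\ell}$ of $L_a$ to the sector then maps $(\phi,p)$ to the pair $(\phi_*,p_*)$ given by
\begin{equation}\label{sector}
\sigma_1\phi_*=(H+\sigma_1D)\phi-Rp,\qquad
\sigma_2(\phi_*+p_*)=Gp+\sigma_2(D+aZ)(\phi+p).
\end{equation}
For $\ell\neq0$ this follows on dividing the first line of \eqref{La} by $R$ and using $\nabla C=\nabla R/R$. For $\ell=0$ one integrates the first line over the disc of radius $y$ and applies $-y\p_y$ to the second.

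Let $\ip\cdot\cdot$ and $\ip\cdot\cdot_R$ be the inner products of $L^2(\R_+,\omega\,dy)$ and $L^2(\R_+,R\omega\,dy)$, with norms $\|\cdot\|$ and $\|\cdot\|_R$. Put $\kappa=\min(1,\eps)$, $c_i=\frac14\kappa(2\sigma_i-\kappa)$ and
\[
\cH=H+c_1a^2y^2+a,\qquad \cG=G+c_2a^2y^2+a,\qquad (\Phi,P)=e^{-\kappa ay^2/4}(\phi,p).
\]
We will see that $\cH,\cG\ge a$. Let $\cX_\ell$ be the Hilbert space of pairs $w=(\phi,p)$ with finite norm
\begin{equation}\label{norm}
|w|_0^2=\ip{\cH\Phi}{\Phi}+\|P\|_R^2 .
\end{equation}
We consider $L_a$ on $\cX=\bigoplus_\ell\cX_\ell$; its domain is specified in Section \ref{sec:op}. At $a=0$, \eqref{norm} is the Hessian of the free energy. The use of this Hessian goes back to \cite{RS,Sch}, and a Gaussian localization of it was introduced in \cite{CGMN1}.

Let $\Psi=\Gamma'/\Gamma$, let $\gamma$ be Euler's constant, and put $K=\ln2-1-2\gamma$. The radial and the dipole sectors are governed, respectively, by the equations
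\begin{subequations}\label{ev}
\begin{align}
\nu\Big[\ln\frac1a-\Psi(1-\nu)+K+2\eps\Big]&=1+\eps,\label{ev0}\\
\nu\Big[\ln\frac1{\eps a}-\Psi(1-\nu)+K+\frac1\eps\Big]&=\frac12 .\label{ev1}
\end{align}
\end{subequations}
For each integer $n\ge0$, each of these equations has exactly one root that tends to $n$ as $a\to0$. We call these roots $\nu_{0,n}$ and $\nu_{\pm1,n}$, and we put $\nu_{\ell,n}=n$ for $|\ell|\ge2$. Finally, let
\[
j_0=-2,\qquad j_{\pm1}=-1,\qquad j_\ell=|\ell|\quad(|\ell|\ge2),\qquad \mu_\ell=\sqrt{\ell^2+4}.
\]

\begin{thm}\label{thm:main}
Let $\eps>0$. The operator $L_a$ is m-sectorial and has compact resolvent. Let $M\in\R$ differ from all the numbers $j_\ell+2n$ and $\mu_\ell+2n$, $\ell\in\mathbb Z$, $n\ge0$. There is $a_0>0$ such that, for $0<a<a_0$ and every $\ell\in\mathbb Z$, the spectrum of $L_{a,\ell}$ in the half-plane $\re E\le Ma$ consists exactly of the eigenvalues
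\begin{align*}
E_{\ell,n}&=a(j_\ell+2\nu_{\ell,n})+O\big(a^2\ln^3\tfrac1a\big),&&n\ge0,\quad j_\ell+2n<M,\\
E'_{\ell,n}&=a(\mu_\ell+2n)+O\big(a^2\ln^3\tfrac1a\big),&&n\ge0,\quad \mu_\ell+2n<M .
\end{align*}
They are real, and they are distinct and algebraically simple as eigenvalues of $L_{a,\ell}$.
\end{thm}

For a non-self-adjoint family, the position of the eigenvalues does not by itself control the evolution as $a\to0$. The next result supplies this control.

\begin{thm}\label{thm:decay}
In the setting of Theorem \ref{thm:main}, let $\Pi$ be the Riesz projection of $L_a$ for the eigenvalues below $Ma$. There is $C_M$, depending only on $\eps$ and $M$, such that in the operator norm of $\cX$
\[
\|\Pi\|\le C_M,\qquad \|e^{-\tau L_a}(1-\Pi)\|\le C_Me^{-Ma\tau}\qquad(\tau\ge0,\ 0<a<a_0).
\]
\end{thm}

We expand the roots of \eqref{ev} in Section \ref{sec:solve}. Up to errors $O(a\ln^{-3}\frac1a)$, the lowest eigenvalues are, in increasing order,
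\begin{align*}
E_{0,0}&=-2a+\frac{2(1+\eps)a}{\ln\frac1a+K+\gamma+2\eps},&
E_{\pm1,0}&=-a+\frac{a}{\ln\frac1{\eps a}+K+\gamma+\frac1\eps},\\
E_{0,1}&=\frac{2a}{\ln\frac1a+K+\gamma-1+\eps},&
E_{\pm1,1}&=a+\frac{2a}{\ln\frac1{\eps a}+K+\gamma+\frac1\eps-\frac12}.
\end{align*}
Thus there are exactly three unstable modes and one slow mode. For $0<M<1$ the projection $\Pi$ has rank four. The value of $E_{\pm1,1}$ shows that no fixed $M>1$ is possible with this projection. So the gap is $a(1+o(1))$, half of what the radial sector alone would give.

With $\eps=0$ and $\nu=\lambda/2a$, equation \eqref{ev0} is the eigenvalue equation of \cite{DLOS} for the Keller--Segel operator, $\lambda=E+2a$ being the spectral parameter used there. That equation was obtained with a remainder $O(a^{1/2}\ln\frac1a)$, whereas the error in $E/a$ above is $O(a\ln^3\frac1a)$. Equation \eqref{ev1} has no adiabatic counterpart. It arises because $\nabla C$ just fails to be square integrable, so that the translation mode becomes a zero-energy resonance when the chemical has its own dynamics.

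Our proof keeps the division into inner and outer regions of \cite{DLOS,CGMN1}, but three further ingredients are needed. First, a sectorial bound, uniform in $a$ and $\ell$, takes the place of self-adjointness. Second, the planes of inner and outer solutions are matched through a $4\times4$ determinant, an Evans function in the sense of \cite{AGJ}. Third, an exact Green identity evaluates this determinant without expanding the solutions in an overlap region.

Section \ref{sec:op} contains the sectorial bound. The inner and outer solutions are built in Sections \ref{sec:in} and \ref{sec:out} and matched in Section \ref{sec:match}. Theorems \ref{thm:main} and \ref{thm:decay} are completed in Sections \ref{sec:solve} and \ref{sec:decay}. The Appendix lists the facts we use about confluent hypergeometric functions.

Since \eqref{sector} is even in $\ell$, we take $\ell\ge0$. We write $\ell_*=\max(\ell,1)$ and $\Lambda=\ln\frac1a$. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\eps$, but never on $a$.

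\section{The Linearized Operator}\label{sec:op}

In this section $0<a\le1$, and the constants are also independent of $\ell$. A direct computation shows that $H\psi=0$ for the positive function
\begin{equation}\label{psi}
\psi=\frac{y^2}{(1+y^2)^2}\ \ (\ell=0),\qquad \psi=\frac y{1+y^2}\ \ (\ell=1),\qquad
\psi=y^\ell\Big(1+\frac{2}{(\ell-1)(1+y^2)}\Big)\ \ (\ell\ge2).
\end{equation}
Let $\psi_*=\psi$ for $\ell=0$ and $\psi_*=y/(1+y^2)$ for $\ell\ge1$. Put $A=\psi_*\p_y\psi_*^{-1}$. On $C_c^\infty(0,\infty)$ we have
\begin{equation}\label{pos}
H=A^*A+\frac{\ell_*^2-1}{y^2},\qquad G\ge\frac{\ell_*^2}{y^2},\qquad D=ayA+O(a).
\end{equation}
In operator formulas $O(a)$ means multiplication by a real function of this size. For $\ell=0$ the bound on $G$ is Hardy's inequality $\int|p'|^2y^{-1}dy\ge\int|p|^2y^{-3}dy$.

Multiplication by $\omega^{1/2}$ turns $H$ into $-\p_y^2+(\ell_*^2-\frac14)y^{-2}-R$ on $L^2(\R_+,dy)$. Multiplication by $(R\omega)^{1/2}$ turns $G$ into $-\p_y^2+(\ell_*^2-\frac14)y^{-2}$, with the additional term $4(y^2-1)(1+y^2)^{-2}$ if $\ell\ge1$. Both potentials are at least $\frac34y^{-2}-R$. By the limit point criteria \cite[Theorems X.7, X.8, X.10]{ReS}, $\cH$ and $\cG$ are essentially self-adjoint on $C_c^\infty(0,\infty)$.

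In terms of $(\Phi,P)$, \eqref{sector} reads
\begin{equation}\label{conj}
\sigma_1\Phi_*=(\cH+B_1)\Phi-RP,\qquad P_*=\sigma_2^{-1}(\cG+B_2)P+B_3\Phi-\Phi_*,
\end{equation}
where $B_i=(\sigma_i-\kappa)D+O(a)$ for $i=1,2$, and $B_3=D+\frac\kappa2a^2y^2+aZ$. Pairing \eqref{conj} with $\tilde w$ in $\cX_\ell$ gives the form
\[
\fl(w,\tilde w)=\sigma_1^{-1}\ip{\cH\Phi-RP+B_1\Phi}{\cH\tilde\Phi-R\tilde P}
+\sigma_2^{-1}\ip{(\cG+B_2)P}{\tilde P}_R+\ip{B_3\Phi}{\tilde P}_R .
\]
We consider it on the space $\cV_\ell$ with norm $|w|_1^2=\|\cH\Phi\|^2+\ip{\cG P}{P}_R$.

\begin{prop}\label{prop:form}
The form $\fl$ is closed and sectorial. Let $L_{a,\ell}$ be the associated m-sectorial operator. There are $c_0,C_0,C_1>0$, depending only on $\eps$, such that:
\begin{enumerate}
\item[(i)] the numerical range of $a^{-1}L_{a,\ell}+C_0$ lies in $\{\re z\ge c_0(1+\ell),\ |\im z|\le C_1\re z\}$;
\item[(ii)] $T=(a^{-1}L_{a,\ell}+C_0)^{-1}$ has Hilbert--Schmidt norm at most $C_1$.
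\end{enumerate}
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{coer}
|\fl(w,\tilde w)|\lesssim|w|_1|\tilde w|_1,\qquad
\re\fl(w,w)+C_0a|w|_0^2\gtrsim|w|_1^2\gtrsim a(1+\ell)|w|_0^2 .
\end{equation}
By density we may take functions in $C_c^\infty(0,\infty)$. The last inequality holds because, by \eqref{pos}, $\cH$ and $\cG$ are bounded below by $(\ell_*^2-1)y^{-2}+c_ia^2y^2+a\gtrsim a(1+\ell)$.

Since $y^2R\le2$, we have $\|RP\|^2\le2\|P/y\|_R^2\le2\ip{\cG P}P_R$. Therefore
\begin{equation}\label{e1}
|w|_1^2\lesssim\|\cH\Phi-RP\|^2+\ip{\cG P}{P}_R\lesssim|w|_1^2 .
\end{equation}
Next, $A(y^2\Phi)=y^2A\Phi+2y\Phi$ gives
\[
\re\ip{\cH\Phi}{a^2y^2\Phi}\ge\tfrac12\|ayA\Phi\|^2+c_1\|a^2y^2\Phi\|^2-2a^2\|\Phi\|^2 .
\]
Together with $a\|\Phi\|\le\|\cH\Phi\|$ this yields $\|B_1\Phi\|\lesssim\|\cH\Phi\|$. Since $(1+y^4)R$ is bounded, for $i=1,3$ we have
\begin{equation}\label{e2}
|\ip{B_i\Phi}{\tilde P}_R|\le\|yB_i\Phi\|_R\|\tilde P/y\|_R
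\lesssim a\big(\|A\Phi\|+\|\Phi\|+\|ay\Phi\|\big)|\tilde w|_1\lesssim\sqrt a\,|w|_0|\tilde w|_1 .
\end{equation}
Also $|\ip{DP}{\tilde P}_R|\le\|\p_yP\|_R\|ay\tilde P\|_R\lesssim|w|_1|\tilde w|_1$. These estimates prove the first bound in \eqref{coer}.

For the lower bound, integration by parts gives $\re\ip{B_2P}P_R=O(a)\|P\|_R^2$. It remains to treat $\re\ip{B_1\Phi}{\cH\Phi}$. Put $u=\Phi/\psi_*$, $\varpi=\omega\psi_*^2$ and $V=\cH-A^*A$. Then $\ip{\cH\Phi}\Phi=\int\varpi(|u'|^2+V|u|^2)dy$, and
\[
\re\ip{yA\Phi}{\cH\Phi}=\frac12\int(\varpi-y\varpi')|u'|^2dy-\frac12\int(y\varpi V)'|u|^2dy .
\]
This is $O(\ip{\cH\Phi}\Phi)$, because $|y\varpi'|\le3\varpi$ and $|yV'|\le2V$. Hence
\[
|\re\ip{B_1\Phi}{\cH\Phi}|\lesssim a|w|_0^2+\sqrt a\,|w|_0|w|_1 .
\]
Combining this with \eqref{e1}, \eqref{e2} and Young's inequality, we obtain \eqref{coer}. The first representation theorem \cite[Theorem VI.2.1]{Ka} now gives the operator and (i). Its domain consists of those $w\in\cV_\ell$ for which \eqref{sector}, understood in the sense of distributions, defines an element of $\cX_\ell$.

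To prove (ii), let $\mathcal S=\cH\oplus\cG$. This operator is self-adjoint in $\cX_\ell$, and $|w|_1=|\mathcal S^{1/2}w|_0$. By \eqref{coer} and the Lax--Milgram lemma, $T=a\,\mathcal S^{-1/2}B\mathcal S^{-1/2}$ with $\|B\|\lesssim1$. So $\|T\|_{HS}\lesssim\|a\mathcal S^{-1}\|_{HS}$. After the transformations above, $\cH$ and $\cG$ are bounded below by
\[
\big(-\tfrac12\p_y^2+c_ia^2y^2\big)+\big(-\tfrac12\p_y^2-R\big)
\]
with a Dirichlet condition at $0$. By Bargmann's bound \cite[Theorem XIII.9]{ReS}, the second operator has at most $2\int yR\,dy=8$ negative eigenvalues. The first is a harmonic oscillator. The min-max principle, together with $\cH,\cG\ge a$, shows that the $n$-th eigenvalues of $\cH$ and $\cG$ are $\gtrsim an$. Hence $\|a\mathcal S^{-1}\|_{HS}\lesssim1$.
\end{proof}

It follows that $L_a=\bigoplus L_{a,\ell}$ is m-sectorial with compact resolvent. Moreover, an eigenvalue with $\re E\le Ma$ must satisfy
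\begin{equation}\label{window}
\ell\le N,\qquad |E|<Na,
\end{equation}
where $N$ depends only on $\eps$ and $M$. In Sections \ref{sec:in}--\ref{sec:solve} we therefore fix $\ell$, let $z=E/a$ vary in a neighbourhood of the disc $|z|\le N$, and allow the constants to depend on $\ell$ and $N$.

\section{Solutions in the Inner Region}\label{sec:in}

We use the variable $s=y^2$, write $\js=1+s$, and denote $\p_s$ by a prime.

Besides \eqref{psi} we need a positive solution of $G\zeta=0$. For $\ell=0$ take $\zeta=s$. For $\ell\ge1$ take the solution equal to $y^\ell$ times an analytic function of $s$, positive near $0$. It is increasing, since $\p_y(R\omega\p_y\zeta)=\ell^2R\omega\zeta/y^2$. Infinity is a regular singular point with behaviours $y^{2\pm\mu_\ell}$, and $2-\mu_\ell<0$. So we can normalize $\zeta=y^{2+\mu_\ell}(1+O(1/s))$.

Let $q=\zeta/\psi$. Let $\varrho_1ds$ and $\varrho_2ds$ be the constant multiples of $\omega\psi^2dy$ and $R\omega\zeta^2dy$ for which, as $s\to\infty$,
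\[
\varrho_i=s^{k_i}(1+O(1/s)),\qquad q=s^r(1+O(1/s)).
\]
These expansions may be differentiated. The exponents are
\[
(k_1,k_2,r)=(-1,1,2)\quad(\ell=0),\qquad
(k_1,k_2,r)=\Big(j_\ell,\ \mu_\ell,\ 1+\frac{\mu_\ell-j_\ell}2\Big)\quad(\ell\ge1).
\]
In all cases
\begin{equation}\label{expo}
1<r<3,\qquad k_2-r=k_1+r-2\ge-1 .
\end{equation}
The functions $q$ and $s^{-\ell_*}\varrho_i$ are positive and analytic on $[0,\infty)$. For $\ell=0,1$ we have $\varrho_1=s/\js^2$.

Substitute $\phi=\psi u$ and $p=\zeta v$. By \eqref{sector}, the eigenvalue equation becomes
\begin{equation}\label{uv}
\begin{aligned}
\varrho_1^{-1}(s\varrho_1u')'&=\cF_1:=b_1(su'-\nu_1u+e_1u)-\tfrac14Rqv,\\
\varrho_2^{-1}(s\varrho_2v')'&=\cF_2:=b_2(sv'-\nu_2v+e_2v)+b_2q^{-1}(su'-\nu_1u+e_3u),
\end{aligned}
\end{equation}
where
\begin{gather*}
b_i=\frac{\sigma_ia}2,\qquad \nu_1=\frac{z-j_\ell}2,\qquad\nu_2=\frac{z-\mu_\ell}2,\\
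e_1=\frac{s\psi'}{\psi}-\frac{j_\ell}2,\qquad e_2=\frac{s\zeta'}{\zeta}+\frac{Z-\mu_\ell}2,\qquad e_3=e_1+\frac Z2 .
\end{gather*}
Here $e_1,e_2=O(\js^{-1})$ and $e_3=O(1)$. For $\ell=0,1$ we have $e_1=|j_\ell|/\js$.

The point $s=0$ is a regular singular point of \eqref{uv}, with exponents $0,0,-\ell_*,-\ell_*$. By the Frobenius theory \cite[Chapter 4]{CL}, the solutions analytic at $0$ form a plane, parametrized by $(u(0),v(0))$. We call them \emph{regular}. Any other solution behaves like $s^{-\ell_*}$ times a nonzero vector. For such a solution $\int_0^1(\varrho_1|u|^2+\varrho_2|v|^2)ds=\infty$.

\begin{prop}\label{prop:in}
There is $\delta\in(0,1)$ such that, for small $a$, the regular solutions have a basis $w_1^{in}=(u_1,v_1)$, $w_2^{in}=(u_2,v_2)$, holomorphic in $z$, with the following properties on $[0,S]$, $S=\delta/a$:
\begin{align}
&u_1(0)=1,\quad v_1(S)=0,&&|u_1'|\lesssim a\Lambda,\quad|v_1'|\lesssim a\Lambda\js^{-r},\label{in1}\\
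&u_2(0)=0,\quad v_2(0)=1,&&|v_2'|\lesssim a\Lambda,\quad|u_2'|\lesssim\Lambda\js^{r-2}.\label{in2}
\end{align}
\end{prop}

\begin{proof}
Let $a\le\delta$, so that $a\js\le2\delta$ on $[0,S]$. Until $\delta$ is fixed, the constants do not depend on it. Put $J_ih=(s\varrho_i)^{-1}\int_0^s\varrho_ih$. We solve
\begin{equation}\label{fix}
u'=J_1\cF_1,\qquad v'=J_2\cF_2
\end{equation}
for continuous $u',v'$. The behaviour of $\varrho_i$ at $0$ and at infinity gives
\begin{equation}\label{J}
J_i\js^n\lesssim\begin{cases}\js^n,&n+k_i>-1,\\ \Lambda\js^n,&n+k_i=-1,\end{cases}
\qquad\qquad J_i\js^{-1}\lesssim1 .
\end{equation}

For the first solution put $u=1+\int_0^su'$ and $v=-\int_s^Sv'$. Let
\[
N_1=\sup\frac{|u'|}{a\Lambda},\qquad N_2=\sup\frac{\js^r|v'|}{a\Lambda}.
\]
Then $|u-1|\le N_1a\Lambda\js$ and, since $r>1$, $|v|\lesssim N_2a\Lambda\js^{1-r}$. Hence
\begin{align}
|\cF_1|&\lesssim a+N_1a^2\Lambda\js+N_2a\Lambda\js^{-1},\label{F1}\\
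|\cF_2|&\lesssim a\js^{-r}+(N_1+N_2)a^2\Lambda\js^{1-r}.\nonumber
\end{align}
By \eqref{expo} and \eqref{J}, the corresponding norms $\tilde N_i$ of the right-hand sides of \eqref{fix} satisfy
\begin{equation}\label{contr}
\tilde N_1\lesssim1+\delta N_1+N_2,\qquad \tilde N_2\lesssim1+\delta(N_1+N_2).
\end{equation}
The map is affine, and the terms $1$ come only from its constant part. In the norm $\sqrt\delta N_1+N_2$ its linear part therefore has norm $O(\sqrt\delta)$. For small $\delta$ there is a fixed point, and it satisfies \eqref{in1}.

For the second solution put $u=\int_0^su'$ and $v=1+\int_0^sv'$, and let
\[
N_1=\sup\frac{|v'|}{a\Lambda},\qquad N_2=\sup\frac{\js^{2-r}|u'|}\Lambda .
\]
Now $|u|\lesssim N_2\Lambda\js^{r-1}$. Thus $\cF_2$ is bounded by the right-hand side of \eqref{F1}, while
\[
|\cF_1|\lesssim\js^{r-2}+(N_1+N_2)a\Lambda\js^{r-1}.
\]
This gives \eqref{contr} again, and hence \eqref{in2}.

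Both solutions are bounded at $0$, so they are regular, and their values at $0$ are independent. They are holomorphic in $z$ because the Neumann series converge uniformly. We fix $\delta$ from now on.
\end{proof}

\section{Solutions in the Outer Region}\label{sec:out}

For $s\ge S$ we use $\xi=as$ and $\hat v=a^{1-r}v$. With this normalization one of the two couplings in \eqref{uv} is small. Uniformly for $\xi\ge\delta$,
\begin{equation}\label{outer}
\begin{aligned}
\xi u_{\xi\xi}+\Big(k_1+1-\frac{\sigma_1\xi}2\Big)u_\xi+\frac{\sigma_1\nu_1}2u+2\xi^{r-2}\hat v&=O(a)u_\xi+O(a)u+O(a)\hat v,\\
\xi\hat v_{\xi\xi}+\Big(k_2+1-\frac{\sigma_2\xi}2\Big)\hat v_\xi+\frac{\sigma_2\nu_2}2\hat v&=O(a)\hat v_\xi+O(a)\hat v+O(a)u_\xi+O(a)u .
\end{aligned}
\end{equation}
The \emph{limit system} is obtained by dropping the right-hand sides. It is triangular, and its diagonal equations are solved by
\[
X_i(\xi)=U(-\nu_i,\,k_i+1,\,\sigma_i\xi/2),
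\]
where $U$ is Tricomi's function (see the Appendix). We call a solution \emph{$\kappa'$-admissible} if
\begin{equation}\label{adm}
\int_{\xi_0}^\infty\big(|u|^2+|u_\xi|^2+|\hat v|^2+|\hat v_\xi|^2\big)\,\xi e^{-\kappa'\xi/2}d\xi<\infty .
\end{equation}
This property does not depend on $\xi_0\ge\delta$.

\begin{prop}\label{prop:out}
For small $a$, the $\frac\kappa2$-admissible and the $\frac{3\kappa}2$-admissible solutions of \eqref{outer} form the same plane. It has a basis $w_1^{out},w_2^{out}$, holomorphic in $z$ in the norms \eqref{adm}, whose Cauchy data $(u,u_\xi,\hat v,\hat v_\xi)$ at $\xi=\delta$ are
\[
(X_1,\p_\xi X_1,0,0)+O(a)\qquad\text{and}\qquad\big(O(1),O(1),X_2,\p_\xi X_2\big)+O(a).
\]
\end{prop}

\begin{proof}
Let $\kappa'\in\{\frac\kappa2,\frac{3\kappa}2\}$ and substitute $(u,\hat v)=e^{\kappa'\xi/4}(h_1,h_2)$. Up to sign, the $i$-th equation becomes
\[
-\p_\xi(\xi\p_\xi h_i)+\frac{\sigma_i-\kappa'}2\,\xi\p_\xi h_i+\frac{\kappa'(2\sigma_i-\kappa')}{16}\,\xi h_i+\dots=0 .
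\]
The dots stand for terms of order at most one in $h_1,h_2$. Their coefficients are $O(1+\xi^{r-2})$, which is $o(\xi)$ by \eqref{expo}.

Consider the associated form on pairs vanishing at $\xi_0$, with norm squared $\sum_i\int_{\xi_0}^\infty\xi(|\p_\xi h_i|^2+|h_i|^2)d\xi$. It is bounded. We have $0<\kappa'<2\sigma_i$ and $\re\int\xi\,\p_\xi h_i\,\bar h_i=-\frac12\int|h_i|^2$. Hence the form is coercive for a large $\xi_0$, which can be chosen independently of $a$, $z$ and the two values of $\kappa'$. The same holds for the limit system and for each of its diagonal equations.

By the Lax--Milgram lemma, any values prescribed at $\xi_0$ are taken by exactly one $\kappa'$-admissible solution. Uniqueness for $\kappa'=\frac{3\kappa}2$ shows that the two classes coincide. The functions $X_i$ grow at most polynomially and are not identically zero, so uniqueness also gives $X_i(\xi_0)\ne0$.

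Let $w_1^{out}$ and $w_2^{out}$ take the values $(X_1(\xi_0),0)$ and $(0,X_2(\xi_0))$ at $\xi_0$. They are holomorphic in $z$, since the form and the data are. For the limit system the first of these solutions is $(X_1,0)$, and the second has $\hat v=X_2$. The forms of the two systems differ by $O(a)$. Hence the solutions differ by $O(a)$ in $H^1(\xi_0,\xi_0+1)$, and by Gronwall's inequality also in $C^1[\delta,\xi_0+1]$.
\end{proof}

From now on we call these solutions simply \emph{admissible}.

\section{Matching and Eigenvalues}\label{sec:match}

Let $\mathbb M(z)$ be the $4\times4$ matrix whose columns are the Cauchy data $(u,u_\xi,\hat v,\hat v_\xi)$ at $\xi=\delta$ of
\[
w_1^{in},\qquad w_1^{out},\qquad a^{r-1}w_2^{in},\qquad w_2^{out}.
\]
Put $\cD(z)=\det\mathbb M(z)$.

\begin{lemma}\label{lem:evans}
The number $az$ is an eigenvalue of $L_{a,\ell}$ if and only if $\cD(z)=0$. If the zero is simple, the eigenvalue is algebraically simple.
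\end{lemma}

\begin{proof}
An eigenfunction solves \eqref{uv}. It is square integrable near $0$, so it is regular. The Gaussian weight in the norm of $\cV_\ell$ is $e^{-\kappa\xi/2}$ and all other weights behave like powers, so it is $\frac{3\kappa}2$-admissible.

Conversely, take a solution that is regular and $\frac\kappa2$-admissible. Then $\Phi$, $P$ and their derivatives are square integrable at infinity against any power. By \eqref{conj}, $\cH\Phi$ and $\cG P$ are square integrable. Essential self-adjointness shows that the solution lies in $\cV_\ell$, so it is an eigenfunction. Thus the eigenspace is isomorphic to $\ker\mathbb M(z)$. At a simple zero of $\cD$ this kernel has dimension one.

Suppose that $(a^{-1}L_{a,\ell}-z)\tilde w=w$ for an eigenfunction $w$. Write $w=\sum\alpha_iw_i^{in}=\sum\alpha_i'w_i^{out}$. The functions $\sum\alpha_i\p_zw_i^{in}$ and $\sum\alpha'_i\p_zw_i^{out}$ solve the same inhomogeneous equation as $\tilde w$. They therefore differ from $\tilde w$ by a regular and by an admissible solution, respectively. Equating Cauchy data gives vectors $\mathbf c\ne0$ and $\tilde{\mathbf c}$ with $\mathbb M\mathbf c=0$ and $(\p_z\mathbb M)\mathbf c+\mathbb M\tilde{\mathbf c}=0$. Then $\mathbb M(z+h)(\mathbf c+h\tilde{\mathbf c})=O(h^2)$, so $\cD(z+h)=O(h^2)$ and the zero is not simple.
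\end{proof}

We write both equations \eqref{ev} as $\nu[\Lambda_\ell-\Psi(1-\nu)]=\beta_\ell$, where
\[
\Lambda_0=\ln\tfrac1a+K+2\eps,\quad\beta_0=1+\eps,\qquad\quad
\Lambda_1=\ln\tfrac1{\eps a}+K+\tfrac1\eps,\quad\beta_1=\tfrac12 .
\]
Define the entire functions
\[
d_\ell(\nu)=\frac{\nu[\Lambda_\ell-\Psi(1-\nu)]-\beta_\ell}{\Gamma(1-\nu)}\quad(\ell=0,1),\qquad
d_\ell(\nu)=\frac1{\Gamma(-\nu)}\quad(\ell\ge2).
\]

\begin{prop}\label{prop:det}
There is a constant $c_*\neq0$, independent of $a$ and $z$, such that
\[
\cD(z)=c_*\frac{d_\ell(\nu_1)}{\Gamma(-\nu_2)}+O(a\Lambda^3).
\]
\end{prop}

\begin{proof}
By Propositions \ref{prop:in} and \ref{prop:out}, the inner columns of $\mathbb M$ are $O(\Lambda)$ and the outer ones are $O(1)$. The entries of the lower left $2\times2$ block are smaller by a factor $a$: they are $O(a\Lambda)$ in the first column and $O(a)$ in the second. Also $a^{r-1}\hat v_2=v_2$. Consequently
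\begin{equation}\label{block}
\cD=\cW_1\cW_2+O(a\Lambda^2),
\end{equation}
where $\cW_1=X_1\p_\xi u_1-u_1\p_\xi X_1$ and $\cW_2=X_2\p_\xi v_2-v_2\p_\xi X_2$ are evaluated at $\xi=\delta$.

We compute the two Wronskians together. Drop the index $i$, and let $h$ stand for $u_1$ if $i=1$ and for $v_2$ if $i=2$. By \eqref{uv},
\[
(s\varrho h')'=b\varrho\,(sh'-\nu h)+F,
\]
where $F=\varrho_1(b_1e_1u_1-\frac14Rqv_1)$ for $i=1$, and $F=b_2\varrho_2[e_2v_2+q^{-1}(su_2'-\nu_1u_2+e_3u_2)]$ for $i=2$. In both cases Proposition \ref{prop:in} gives
\begin{equation}\label{hF}
h(0)=1,\qquad|h'|\lesssim a\Lambda,\qquad|h|\lesssim\Lambda,\qquad|F|\lesssim a\Lambda\js^{k-1}.
\end{equation}
The function $Y(s)=U(-\nu,k+1,b\js)$ satisfies $(\js^{k+1}Y')'=b\js^k(\js Y'-\nu Y)$. Put
\[
W(s)=e^{-bs}\big(s\varrho\,h'Y-\js^{k+1}hY'\big).
\]
The two differential equations give the exact identity
\begin{equation}\label{green}
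e^{bs}W'=FY+b\nu(\js^k-\varrho)\,hY+(s\varrho-\js^{k+1})\,h'Y' .
\end{equation}
Here $|\js^k-\varrho|\lesssim\js^{k-1}$ and $|s\varrho-\js^{k+1}|\lesssim\js^k$. At the end points,
\begin{equation}\label{ends}
W(0)=-Y'(0),\qquad b^kW(S)=(\sigma/2)^k\delta^{k+1}e^{-\sigma\delta/2}\,\cW+O(a\Lambda).
\end{equation}

\emph{The case $k\ge1$.} This covers $i=2$ for all $\ell$, and $i=1$ for $\ell\ge2$. By \eqref{U1}, $|Y|+\js|Y'|\lesssim(b\js)^{-k}$. So \eqref{hF} and \eqref{green} give $|b^kW'|\lesssim a\Lambda/\js$. Using \eqref{U1} also for $W(0)$, we get
\begin{equation}\label{nonres}
b^kW(S)=\frac{\Gamma(k+1)}{\Gamma(-\nu)}+O(a\Lambda^2).
\end{equation}

\emph{The case $k=-1$.} This is $i=1$ with $\ell=0,1$. By \eqref{U2},
\begin{gather*}
e^{-bs}Y=\frac1{\Gamma(1-\nu)}+O(a\Lambda\js),\qquad|Y'|\lesssim a\Lambda,\\
\frac{W(0)}b=\frac{\nu\,[\ln b+\Psi(1-\nu)+2\gamma]}{\Gamma(1-\nu)}+O(a\Lambda).
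\end{gather*}
We integrate $W'$ over $[0,S]$. The last term of \eqref{green} contributes $O(a^2\Lambda^3)$. The factors multiplying $Y$ in the other two terms are $O(a\Lambda\js^{-2})$. So we may replace $e^{-bs}Y$ by $1/\Gamma(1-\nu)$, and then $h$ by $1$, with a total error $O(a^2\Lambda^3)$. Now $\js^{-1}-\varrho_1=\js^{-2}$ and $\int_0^\infty\varrho_1e_1\,ds=|j_\ell|/2$. Extending these two integrals to infinity costs $O(a^2)$. Therefore
\begin{equation}\label{res}
\frac{W(S)}b=\frac1{\Gamma(1-\nu)}\Big\{\nu\,[\ln b+\Psi(1-\nu)+2\gamma+1]+\frac{|j_\ell|}2-\frac I{4b}\Big\}+O(a\Lambda^3),
\end{equation}
where $I=\int_0^S\varrho_1Rqv_1\,ds$ measures the coupling of the two equations.

\begin{lemma}\label{lem:I}
Up to an error $O(a^2\Lambda^3)$, we have $I=2\eps(E+a)$ for $\ell=0$, and $I=E+a$ for $\ell=1$.
\end{lemma}

\begin{proof}
Let $\phi=\psi u_1$ and $p=\zeta v_1$, so that $\phi+p=\psi(u_1+qv_1)$. By \eqref{in1},
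\[
|u_1+qv_1-1|+s|(u_1+qv_1)'|\lesssim a\Lambda\js .
\]
The second equation in \eqref{sector} therefore gives
\begin{equation}\label{Gp}
Gp=\sigma_2(E-D-aZ)\psi+O(a^2\Lambda\js\psi).
\end{equation}
Moreover $p(0)=p(S)=0$ and $|p'(S)|\lesssim a\Lambda\psi(S)$.

Let $\ell=0$. Then $\varrho_1=\psi$, $G=-4s\p_s^2$ and $R=-8(\ln\js)''$. Integrating by parts twice,
\[
I=\int_0^SRp\,ds=2\int_0^S\frac{\ln\js}s\,Gp\,ds+8p'(S)\ln(1+S).
\]
The boundary term is $O(a^2\Lambda^2)$, and the remainder in \eqref{Gp} contributes $O(a^2\Lambda^3)$. Extending the integral of the main term to infinity costs $O(a^2\Lambda)$. What is left is
\[
2\eps\int_0^\infty\ln\js\,\big(E\js^{-2}-2a\psi'\big)\,ds=2\eps(E+a).
\]

Let $\ell=1$. Then $\varrho_1=\psi^2$ and $Gy=4\psi$. Green's formula gives
\[
I=2\int_0^{\sqrt S}\psi p\,Ry\,dy=\frac12\int_0^{\sqrt S}y^2R\,Gp\,dy+\frac12y^2R\,\p_yp\,\Big|_{y=\sqrt S}.
\]
The boundary term is $O(a^2\Lambda)$, and the remainder in \eqref{Gp} contributes $O(a^2\Lambda^2)$. Extending the main integral to infinity costs $O(a^2)$. Since $R(D+aZ)\psi=ay^{-1}\p_y(y^2R\psi)$, one more integration by parts leaves $\frac12(E+a)\int_0^\infty y^2R\psi\,dy=E+a$.
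\end{proof}

Recall that $E=a(j_\ell+2\nu)$ and $b=\sigma_1a/2$. Up to $O(a\Lambda^3)$, the lemma gives $I/4b=\eps(2\nu-1)$ for $\ell=0$ and $I/4b=\nu/\eps$ for $\ell=1$. Also $-\ln b-2\gamma-1=\ln\frac1{\sigma_1a}+K$. So in both sectors \eqref{res} reads
\[
W(S)/b=-d_\ell(\nu_1)+O(a\Lambda^3).
\]
We insert this and \eqref{nonres} into \eqref{ends} and \eqref{block}. Since $d_\ell=O(\Lambda)$, the proposition follows.
\end{proof}

\section{Solution of (\ref{ev})}\label{sec:solve}

\begin{prop}\label{prop:roots}
Let $\ell\in\{0,1\}$, and fix a disc whose boundary contains no integer. For small $a$, the zeros of $d_\ell$ in this disc are simple and real, and they are the roots of the corresponding equation \eqref{ev}. There is one for each integer $n\ge0$ in the disc, and
\[
\nu_{\ell,0}=\frac{\beta_\ell}{\Lambda_\ell+\gamma}+O(\Lambda^{-3}),\qquad
\nu_{\ell,n}=n+\Big(\Lambda_\ell+\gamma-\sum_{k=1}^{n-1}\frac1k-\frac{\beta_\ell}n\Big)^{-1}+O(\Lambda^{-3})\quad(n\ge1).
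\]
On the disc, $|d_\ell(\nu)|$ is bounded below by a constant times $\Lambda$ times the distance from $\nu$ to the zeros of $d_\ell$.
\end{prop}

\begin{proof}
On compact sets $d_\ell(\nu)/\Lambda=-1/\Gamma(-\nu)+O(\Lambda^{-1})$. The limit has simple zeros at $0,1,2,\dots$ and no others. Rouch\'e's theorem gives one simple zero $n+O(\Lambda^{-1})$ near each of them, and no others. These zeros are real by conjugation symmetry. The lower bound follows because, after dividing out these zeros, $d_\ell/\Lambda$ converges uniformly to a function without zeros. Since $\Psi/\Gamma$ does not vanish at the poles of $\Gamma$, no positive integer is a zero of $d_\ell$. Hence the zeros are the roots of \eqref{ev}.

For $n=0$ we insert $\Psi(1-\nu)=-\gamma+O(\nu)$ into the equation. For $\nu=n+\eta$ with $n\ge1$, the recurrence for $\Psi$ gives
\[
\Psi(1-\nu)=\frac1\eta-\gamma+\sum_{k=1}^{n-1}\frac1k+O(\eta).
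\]
Thus $\eta^{-1}=\Lambda_\ell+\gamma-\sum_{k<n}k^{-1}-\beta_\ell/n+O(\Lambda^{-1})$, which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $N$ in \eqref{window} so that $N>|M|+2$ and so that $\pm N$ are not among the numbers $j_\ell+2n$, $\mu_\ell+2n$. For $\ell>N$ there is then no spectrum in the half-plane, and none is claimed. Fix $\ell\le N$.

Let $\cD_0(z)=c_*d_\ell(\nu_1)/\Gamma(-\nu_2)$. In the disc $|z|\le N$ its zeros form the two families $j_\ell+2\nu_{\ell,n}$ and $\mu_\ell+2n$. For $\ell\ge1$ the number $\mu_\ell$ is irrational, so the families are at distance $\gtrsim1$ from each other. For $\ell=0$ they are at distance $\gtrsim\Lambda^{-1}$ by Proposition \ref{prop:roots}; this is compensated by the factor $\Lambda$ in the lower bound for $d_0$. In every case the zeros of $\cD_0$ are simple, and
\[
|\cD_0(z)|\gtrsim\operatorname{dist}\big(z,\cD_0^{-1}(0)\big)\qquad(|z|\le N).
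\]

By Proposition \ref{prop:det}, $\cD-\cD_0=O(a\Lambda^3)$. Surround each zero of $\cD_0$ by a disc whose radius is a large constant times $a\Lambda^3$. For small $a$ these discs are disjoint, and $\cD$ has no zeros outside them in $|z|\le N$. By Rouch\'e's theorem each disc contains exactly one zero of $\cD$, counted with multiplicity. By Lemma \ref{lem:evans}, these zeros give all the eigenvalues with $|E|\le Na$, and each is algebraically simple.

The coefficients in \eqref{sector} are real, so the spectrum of $L_{a,\ell}$ is symmetric about the real axis. The discs have real centres, so the eigenvalues are real. Finally, the centres converge to $j_\ell+2n$ and $\mu_\ell+2n$, which differ from $M$. This decides which eigenvalues lie below $Ma$.
\end{proof}

\section{Decay of Fluctuations}\label{sec:decay}

We use the following consequence of Carleman's inequality \cite{Ba}. If $T$ is a Hilbert--Schmidt operator and $\eta$ is at distance $d>0$ from its spectrum, then
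\begin{equation}\label{carleman}
\|(T-\eta)^{-1}\|\le d^{-1}\exp\big(C_2\|T\|_{HS}^2d^{-2}+C_2\big),
\end{equation}
with an absolute constant $C_2$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Put $\hat L=a^{-1}L_a$, and increase $C_0$ so that $M+C_0\ge1$. By Proposition \ref{prop:form}, the numerical range of $\hat L$ lies in the sector $\Sigma=\{|\im z|\le C_1(\re z+C_0)\}$. Hence
\begin{equation}\label{outside}
\|(\hat L-z)^{-1}\|\le1/\operatorname{dist}(z,\Sigma)\quad(z\notin\Sigma),\qquad\|e^{-t\hat L}\|\le e^{C_0t}.
\end{equation}
Let $\mathcal I$ be the segment joining the points $M\pm iN'$, where $N'=C_1(M+C_0)+1$.

We claim that the resolvent of $\hat L$ is bounded on $\mathcal I$ uniformly in $a$. In all but finitely many sectors this follows from Proposition \ref{prop:form}(i). In each remaining sector, apply Theorem \ref{thm:main} with a slightly larger $M$, decreasing $a_0$ if necessary. It shows that $\mathcal I$ is at distance $\gtrsim1$ from the spectrum of $\hat L$. Let $T=(a^{-1}L_{a,\ell}+C_0)^{-1}$, and for $z\in\mathcal I$ let $\eta=(z+C_0)^{-1}$. Then $\eta$ is at distance $\gtrsim1$ from the spectrum of $T$, and
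\[
(a^{-1}L_{a,\ell}-z)^{-1}=-\eta\,T(T-\eta)^{-1}.
\]
The claim now follows from Proposition \ref{prop:form}(ii) and \eqref{carleman}.

The projection $\Pi$ is the Riesz integral over the rectangle with right side $\mathcal I$ and left side on $\re z=-C_0-1$. The three sides other than $\mathcal I$ are at a fixed positive distance from $\Sigma$. So $\|\Pi\|\lesssim1$.

Let $\mathcal C$ consist of $\mathcal I$ and the two rays $M\pm iN'+\alpha(1\pm2iC_1)$, $\alpha\ge0$, oriented downwards. For $t>0$,
\[
e^{-t\hat L}(1-\Pi)=\frac1{2\pi i}\int_{\mathcal C}e^{-tz}(z-\hat L)^{-1}dz .
\]
The resolvent is uniformly bounded on $\mathcal C$, so for $t\ge1$ the integral is $O(e^{-Mt})$. For $t\le1$ we use \eqref{outside} and the bound on $\Pi$. Taking $t=a\tau$ completes the proof.
\end{proof}

\section{Conclusions}

For the Keller--Segel system with any relaxation time $\eps>0$ we have obtained the following.
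\begin{itemize}
\item The low-lying spectrum of the linearization at the collapsing steady state is now known in every angular sector. It contains three unstable modes and one slow mode. The relaxation time changes the radial eigenvalue equation in an explicit way and produces a second equation, in the dipole sector.
\item On the complement of these four modes the linearized flow decays like $e^{-Ma\tau}$ for every $M<1$, with a constant independent of $a$, in a norm built from the free energy.
\end{itemize}
These results are linear, and the parameter $a$ is frozen in them. We have not addressed two further questions:
\begin{itemize}
\item the nonlinear stability of collapse under non-radial perturbations, which requires a slowly varying $a$ and control of the quadratic terms;
\item the uniformity of the estimates as $\eps\to0$ or $\eps\to\infty$.
\end{itemize}

\appendix
\section{Appendix: Tricomi's Function}

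The facts below are taken from \cite[Sections 13.2 and 13.3]{NIST}. The function $X(t)=U(-\nu,k+1,t)$ is entire in $\nu$ and solves
\[
tX_{tt}+(k+1-t)X_t+\nu X=0 .
\]
It satisfies $X\sim t^{\nu}$ as $t\to\infty$, and $X_t=\nu\,U(1-\nu,k+2,t)$.

We use the following consequences of the convergent expansions of $U$ at $t=0$. They hold uniformly for bounded $t>0$ and bounded $\nu$, since the coefficients of the expansions are entire in $\nu$. If $k\ge1$, then
\begin{equation}\label{U1}
X=O(t^{-k}),\qquad X_t=-\frac{\Gamma(k+1)}{\Gamma(-\nu)}\,t^{-k-1}+O(t^{-k}).
\end{equation}
If $k=-1$, then
\begin{equation}\label{U2}
\begin{aligned}
X&=\frac1{\Gamma(1-\nu)}+O\big(t(1+|\ln t|)\big),\\
X_t&=-\frac{\nu\,[\ln t+\Psi(1-\nu)+2\gamma]}{\Gamma(1-\nu)}+O\big(t(1+|\ln t|)\big).
\end{aligned}
\end{equation}
At the poles of $\Gamma$, the quotient $\Psi/\Gamma=-(1/\Gamma)'$ is understood as an entire function.

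\begin{thebibliography}{99}
\bibitem{AGJ} J. Alexander, R. Gardner, C. Jones, A topological invariant arising in the stability analysis of travelling waves, J. Reine Angew. Math. 410 (1990), 167--212.
\bibitem{ACM} F. Alvarez Borges, K. Carrapatoso, S. Mischler, On the self-similar stability of the parabolic-parabolic Keller--Segel equation, Rev. Mat. Iberoam. 42 (2026), 1331--1362.
\bibitem{Ba} O. F. Bandtlow, Estimates for norms of resolvents and an application to the perturbation of spectra, Math. Nachr. 267 (2004), 3--11.
\bibitem{BC} F. Buseghin, C. Collot, Determination of the long-time dynamics for the 2D Keller--Segel equation at critical mass, arXiv:2606.20866.
\bibitem{CD} J. Campos, J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller--Segel model in the plane, Comm. Partial Differential Equations 39 (2014), 806--841.
\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
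\bibitem{CGMN1} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, Spectral analysis for singularity formation of the two dimensional Keller--Segel system, Ann. PDE 8 (2022); arXiv:1911.10884.
\bibitem{CGMN2} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, Refined description and stability for singular solutions of the 2D Keller--Segel system, Comm. Pure Appl. Math. 75 (2022), 1419--1516.
\bibitem{CGMN3} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, Singularity formed by the collision of two collapsing solitons in interaction for the 2D Keller--Segel system, arXiv:2409.05363.
\bibitem{DLOS} S. I. Dejak, P. M. Lushnikov, Yu. N. Ovchinnikov, I. M. Sigal, On spectra of linearized operators for Keller--Segel models of chemotaxis, Physica D 241 (2012), 1245--1254; arXiv:1110.6393.
\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, A blow-up mechanism for a chemotaxis model, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 633--683.
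\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992), 819--824.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{RS} P. Rapha\"el, R. Schweyer, On the stability of critical chemotactic aggregation, Math. Ann. 359 (2014), 267--377.
\bibitem{ReS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. II and IV, Academic Press, 1975 and 1978.
\bibitem{Sch} R. Schweyer, Stable blow-up dynamic for the parabolic-parabolic Patlak--Keller--Segel model, arXiv:1403.4975.
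\bibitem{Ve} J. J. L. Vel\'azquez, Stability of some mechanisms of chemotactic aggregation, SIAM J. Appl. Math. 62 (2002), 1581--1633.
\end{thebibliography}

\end{document}
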